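# Swinging Atwood's Machine: real non-integrability and horseshoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Swinging Atwood Machine* (*SAM*) with pulleys is studied in its real phase space. Pujol, Pérez, Ramis, Simó, Simon and Weil proved that it has no additional complex meromorphic first integral when the pulleys have positive moment of inertia. We prove that, for all masses, all positive radii and all moments of inertia, zero included, no energy level carries a real-analytic or real-meromorphic first integral that is non-constant on its main component. No condition is imposed on the integral at the pulley or at infinity. The same holds without pulleys unless the mass ratio is 3, so Tufillaro's Machine is the only integrable member of the family. We also prove that real chaos occurs. If the counterweight is heavy enough, every energy level contains a hyperbolic horseshoe on which the bob avoids the pulley and the thread stays taut. For every mass ratio greater than 1, the same is true on infinitely many intervals of moments of inertia.

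**Keywords:** Swinging Atwood's Machine, real-analytic integrability, Dulac map, horseshoe.

## 1. Introduction

In the *Swinging Atwood Machine*, a bob of mass $m$ swings in a vertical plane. It is tied to a counterweight of mass $M$ by a thread running over two pulleys. The system has two degrees of freedom, and its behaviour depends strongly on the ratio $\mu=M/m$.

Most of the literature neglects the pulleys. That model was introduced in [2], and Tufillaro [3] found a second first integral for $\mu=3$. Casasayas, Nunes and Tufillaro [4] proved non-integrability for $\mu>1$ outside an exceptional sequence. In particular, they disproved the conjecture that all the ratios $4n^2-1$ are integrable. Martínez and Simó [5] settled the exceptional sequence by means of higher variational equations. Pujol et al. [1] built a Machine, derived the equations for pulleys of radius $R$ and moment of inertia $I_p$, and proved meromorphic non-integrability by Morales–Ramis theory. That theory has since been applied to variants with Coulomb or elastic forces [6] and with a massive string [7].

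These theorems concern the complex phase space. They do not exclude an integral which is analytic only at the real states with positive pendulum length, and they do not produce any chaotic motion. The authors of [1] stress the difference between complex and real chaos, and they could not resolve chaotic zones numerically for their Machine. There is also a gap in the parameters. The proof in [1] requires $I_p>0$, so it does not cover fixed or massless pulleys of positive radius, in particular at the ratio $\mu=3$.

In this paper we work in the real phase space. Section 2 recalls and regularises the equations of motion. Section 3 decides real-analytic integrability for all values of the parameters (Theorem 3.5). Section 4 constructs horseshoes on every energy level for a large set of parameters (Theorem 4.1). To our knowledge, this is the first proof of chaotic motion for *SAM* with pulleys. Section 5 lists what remains open.

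Both results come from one mechanism: an orbit passing close to the pulley is sheared by an amount of order $y\log(1/y)$, where $y$ measures the distance from a collision orbit. Several ingredients have precedents. The regularisation is of McGehee type [8], and transversal heteroclinic orbits of the pulley-less Machine were already studied in [4]. Real versions of the monodromy and Galois criteria are due to Ziglin [9] and Audin [10]. Shibayama [11] excluded real-meromorphic integrals for certain homogeneous potentials by using spiralling curves in a blown-up system. Duignan and Dullin [12] used Dulac maps near manifolds of resonant saddles to study the smoothness of collision passages. Section 4 follows the ideas of the anti-integrable limit [13] and of the shadowing of collision chains [14].

## 2. Equations of motion of *SAM* with pulleys

### 2.1. Equations of motion

Let $r>0$ be the free length of the swinging strand and $\theta\in\mathbb R$ its angle with the downward vertical. The Hamiltonian derived in [1] is

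$$\mathcal H=\frac12\left[\frac{p_r^2}{M_t}+\frac{(p_\theta+Rp_r)^2}{mr^2}\right]+gr(M-m\cos\theta)+gR(m\sin\theta-M\theta),$$

where $M_t=M+m+2I_p/R^2$. The pulley-less Machine has $R=0$ and $M_t=M+m$. We choose units with $m=g=1$ and put

$$k=M_t/m\ge 1+\mu,\qquad \kappa=\sqrt k,\qquad a(\theta)=\frac{\mu-\cos\theta}{k},\qquad T(\theta)=\cos\theta+a(\theta).$$

The components of the velocity of the bob along and across the thread are $u=\dot r-R\dot\theta$ and $v=r\dot\theta$. In these variables

$$\mathcal H=\tfrac12(ku^2+v^2)+r(\mu-\cos\theta)+R(\sin\theta-\mu\theta).\tag{1}$$

With a prime denoting $d/d\tau=r\,d/dt$, the equations of motion become

$$r'=ru+Rv,\qquad \theta'=v,\qquad u'=\frac{v^2}{k}-r\,a(\theta),\qquad v'=-uv-r\sin\theta.\tag{2}$$

This system is analytic on all of $\mathbb R^4$. We shall also use it with $R=0$ and $k>1+\mu$, as a limit case.

The tension of the swinging strand is

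$$\mathcal T=\frac{v^2}{r}+\cos\theta-\dot u=\Big(1-\frac1k\Big)\frac{v^2}{r}+T(\theta).\tag{3}$$

We call a motion *taut* if $\mathcal T>0$. The function $T$ has isolated zeros, and $T(\pi)\le0$. If $k=1+\mu$, then $T=\mu(1+\cos\theta)/k\ge0$.

### 2.2. Energy levels and scaling

We consider all energies $h\in\mathbb R$ if $R>0$, and $h>0$ if $R=0$. Over any angle with $R(\sin\theta-\mu\theta)<h$, the level $\{\mathcal H=h,\ r>0\}$ is regular, and the admissible values of $r$ form an interval with endpoint $0$. Hence all points of the level with $\theta$ large lie in one connected component of its regular part. We call it the *main component* and denote it by $\mathcal M_h$. If $\mu>1$ or $R=0$, then $\mathcal M_h$ is the whole level.

The translation $\theta\mapsto\theta+2\pi j$ preserves (2) and lowers $\mathcal H$ by $2\pi j\mu R$. The scaling $(r,u,v,R)\mapsto(sr,\sqrt s\,u,\sqrt s\,v,sR)$ maps orbits to orbits and multiplies $\mathcal H$ by $s$. This gives the following.

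**Lemma 2.1.** *Let $R>0$ and $h\in\mathbb R$. For large $j$, the level $\mathcal H=h$ is orbitally equivalent, by the translation $\theta\mapsto\theta-2\pi j$ and a scaling, to the level $\mathcal H=k/2$ of the system with the same $\mu$ and $k$ and with radius*

$$R_j=\frac{kR}{2(h+2\pi j\mu R)}\longrightarrow0 .$$

*For $R=0$, all levels $h>0$ are equivalent.* $\square$

### 2.3. Particular solutions

The points with $r=v=0$ are equilibria of (2). Where $u\ne0$, they form curves in each energy level, parametrised by $\theta$. The linearised system is

$$\begin{pmatrix}r\\ v\end{pmatrix}'=\begin{pmatrix}u&R\\-\sin\theta&-u\end{pmatrix}\begin{pmatrix}r\\ v\end{pmatrix},\qquad\theta'=v.\tag{4}$$

Its eigenvalues are $0$ and $\pm\lambda$, with $\lambda^2=u^2-R\sin\theta$. We call the equilibrium a *saddle* if $u\neq0$ and $\lambda^2>0$. It is written $e^+(\theta)$ or $e^-(\theta)$ according to the sign of $u$.

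Let $\theta_0\in\{0,\pi\}$ with $a(\theta_0)>0$. The vertical motion

$$\theta=\theta_0,\qquad v=0,\qquad r=\tfrac12a(\theta_0)(t_0^2-t^2)$$

is heteroclinic from $e^+(\theta_0)$ to $e^-(\theta_0)$. For $\theta_0=\pi$ we call it the *upright orbit*. For $\theta_0=0$, which requires $\mu>1$, we call it the *hanging orbit*.

If $R=0$, the surface $r=0$ is invariant. On the level $k/2$ it contains the orbits

$$u=-\cos\chi,\qquad v=\kappa\sin\chi,\qquad\theta=\psi+\kappa\chi,\qquad\chi'=\sin\chi,\qquad 0<\chi<\pi,\tag{5}$$

with $\psi$ constant. They join $e^-(\psi)$ to $e^+(\psi+\kappa\pi)$.

## 3. Non-integrability of *SAM* in the real phase space

### 3.1. Analytic background

#### 3.1.1. Logarithmic maps

A function on a real-analytic manifold is *real-meromorphic* if it is locally a quotient of two complex-valued real-analytic functions. This class contains the real-analytic functions and the restrictions of complex meromorphic functions.

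On a connected manifold, such a function is constant as soon as it is constant on an open set. A real-meromorphic first integral induces real-meromorphic germs on transversal sections, and these germs correspond under Poincaré maps. A germ in two variables is a quotient of coprime germs. Its restriction to an analytic curve is therefore well defined, possibly as the constant $\infty$.

Consider a map $D:(y,z)\mapsto(x_1,z_1)$ that is holomorphic for small $y$ in a sector around the positive axis and $z$ in a disc with real centre. Suppose that it is a real local diffeomorphism for real arguments. We call $D$ *logarithmic*, with *coefficient* $b$, if

$$x_1=\alpha(z)\,y+O(y^2\log y),\qquad z_1=z+b(z)\,y\log(1/y)+O(y),\tag{6}$$

where $\alpha>0$ and $b$ are real-analytic.

A composition $D_2\circ D_1$ of logarithmic maps is logarithmic, with coefficient $b_1+\alpha_1b_2$. An analytic diffeomorphism which fixes the line $y=0$ pointwise and preserves its sides is logarithmic with $b=0$. We also allow a constant translation in $z_1$.

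**Lemma 3.1.** *Let $D$ be logarithmic. Let $F_0,F_1$ be real-meromorphic germs at $(0,z_0)$ such that $F_0=F_1\circ D$ for small $y>0$.*

1. *If $b\not\equiv0$, then $F_1$ is constant on the line $x_1=0$.*
2. *If $b(z_0)\neq0$, and $F_0$ is constant on an analytic curve crossing $y=0$ transversally at $z_0$, then $F_0$ is constant.*

*Proof.* We may compose $F_0$ and $F_1$ with a common Möbius transformation.

1. Assume that neither $F_0(0,\cdot)$ nor $F_1(0,\cdot)$ is identically $\infty$. Outside a discrete set of values of $z$, both functions are analytic at $(0,z)$. Letting $y\to0$ gives $F_0(0,z)=F_1(0,z)=:f(z)$. Then (6) gives
$$\frac{df}{dz}\,b(z)\,y\log(1/y)=O(y),$$
so $f$ is constant.

2. Take $z_0=0$, let the constant value be $0$, and write $F_i=P_i/Q_i$ in lowest terms. The identity $P_0\cdot(Q_1\circ D)=Q_0\cdot(P_1\circ D)$ shows that $P_1$ vanishes on the image of the part $y>0$ of the curve. On this image,
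$$x_1\sim\alpha(0)y,\qquad z_1\sim b(0)\,y\log(1/y).$$
Suppose that $P_1\not\equiv0$. Among its monomials of lowest degree $n$, take the one with the highest power $j$ of $z_1$. It dominates all the other terms. Thus $P_1$ is asymptotic to a non-zero multiple of $y^n\log^j(1/y)$, a contradiction. Hence $F_1\equiv0$ and $F_0\equiv0$. $\square$

#### 3.1.2. Passage near the pulley

We use the analytic stable manifold theorem in the following form (see [15]). For an analytic family of equilibria with eigenvalues $-\lambda,0,\lambda$, the strong stable and strong unstable curves are analytic and depend analytically on the parameters.

**Lemma 3.2.** *Near a saddle, the energy level has analytic coordinates $(x,y,z)$, depending analytically on the parameters, with the following properties. The equilibria form the axis $x=y=0$, on which $z=\theta$. After division by a positive function, (2) reads*

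$$x'=-x(1+xy\,C),\qquad y'=y,\qquad z'=xy\,B,\tag{7}$$

*with $B$ and $C$ analytic. The coordinates can be oriented and scaled so that:*

1. *If $R>0$, then $r>0$ on the quadrant $x,y\ge0$ minus the axis. If $R=0$, then $r$ is a positive multiple of $x$ at $e^-$ and of $y$ at $e^+$, and $v$ increases with the other of these two coordinates.*
2. *The Dulac map from the entry section $x=1$ to the exit section $y=1$ is logarithmic. Its coefficient is $b(z)=\nu(z)T(z)$, where $\nu$ has no zeros. If $R=0$, then $\nu>0$.*

*Proof.* **Coordinates.** Straighten the stable curves to $\{y=0,\ z=\mathrm{const}\}$ and the unstable curves to $\{x=0,\ z=\mathrm{const}\}$. After a change of time,
$$x'=-x(1+A),\qquad y'=y,\qquad z'=xyB,$$
with $A(0,0,z)=0$. Replace $x$ by $x\,e^{\gamma_1(x,z)+\gamma_2(y,z)}$, where $\gamma_1(0,z)=\gamma_2(0,z)=0$ and
$$x\,\partial_x\gamma_1=-\frac{A(x,0,z)}{1+A(x,0,z)},\qquad y\,\partial_y\gamma_2=A(0,y,z).$$
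The new function $A$ vanishes on both planes $x=0$ and $y=0$, which gives (7). Rescale $x$ and $y$ so that a small complex chart contains $|x|,|y|\le3$.

If $R>0$, both eigenvectors of the matrix in (4) have a non-zero $r$-component. If $R=0$, the surface $r=0$ is the unstable manifold at $e^-$ and the stable manifold at $e^+$. This gives item 1.

**The Dulac map.** Start at $(1,y_0,z_0)$ and integrate (7) along the complex time segment from $0$ to $\log(1/y_0)$. The product $w=xy$ satisfies $w'=-Cw^2$. Hence, along the segment,
$$w=y_0+O(y_0^2\log y_0),\qquad z=z_0+O(y_0\log y_0),$$
and $|y|\le1$, $|x|\le2$. Moreover $\int(|x|+|y|)\,|d\tau|=O(1)$. Integrating $z'=wB$ gives (6) with $\alpha=1$ and $b(z)=B(0,0,z)$.

**The coefficient.** Put $n=r\sin\theta+uv$ and $\Theta=\theta+n/\lambda^2$, where $\lambda^2=u^2-R\sin\theta$. From (2), up to cubic terms in $(r,v)$,
$$\Theta'=\frac{(\cos\theta-a)\,rv}{\lambda^2}+\frac{n\,(2ua\,r+Rv\cos\theta)}{\lambda^4}.$$
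Both $z'$ and $\Theta'$ are of second order, and $z-\Theta$ vanishes on the axis. Hence $z-\Theta$ has no linear part in $(x,y)$. It follows that $z'$ and $\Theta'$, in the time $\tau$, have the same coefficient of $xy$.

Write $\equiv$ for equality of quadratic forms modulo $x^2$ and $y^2$. The derivative of any quadratic form along the linear system (4) is $\equiv0$. Applied to $v^2$, $rv$ and $r^2$, this gives
$$nv\equiv0,\qquad Rv^2\equiv r^2\sin\theta,\qquad ur^2\equiv-Rrv.$$
The form $Q=r^2\sin\theta+2urv+Rv^2$ is non-degenerate and invariant under (4). It is therefore a non-zero multiple of $xy$. The three relations give $Q\equiv2rn$ and $uQ\equiv2\lambda^2rv$. Therefore
$$\Theta'\equiv\frac{u\,(\cos\theta+a)}{2\lambda^4}\,Q=\frac{u\,T(\theta)}{2\lambda^4}\,Q .$$
If $R=0$, then $Q=r(r\sin\theta+2uv)$, and item 1 shows that $uQ$ is a positive multiple of $xy$. $\square$

For $R>0$, the *passage* at a saddle is its Dulac map. For $R=0$, the passage at $e^-(\theta)$, or at $e^+(\theta+\kappa\pi)$, is the composition of three maps: the Dulac map at $e^-(\theta)$, the regular transition along (5), and the Dulac map at $e^+(\theta+\kappa\pi)$. It is logarithmic, with coefficient

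$$b(z)=\nu_1(z)T(z)+\nu_2(z)T(z+\kappa\pi),\qquad\nu_1,\nu_2>0.\tag{8}$$

In both cases, the two end sections and the orbit segments defining the passage lie in $r>0$.

#### 3.1.3. A criterion

Let $\gamma$ be an orbit joining two saddles. Let $W^u$ be the union of the unstable curves of the saddles near its initial point. Let $W^s$ be the union of the stable curves of the saddles near its final point. We call $\gamma$ *transverse* if these two surfaces meet transversally along $\gamma$ within the energy level.

**Proposition 3.3.** *Let $\gamma\subset\{r>0\}$ be a transverse heteroclinic orbit. Suppose that the coefficient of the passage at its initial saddle is not identically zero. Suppose also that the coefficient of the passage at its final saddle is non-zero at that saddle. Let $U\subset\{r>0\}$ be a connected open subset of the level containing $\gamma$ and both passages, with their end sections. Then every real-meromorphic first integral on $U$ is constant.*

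*Proof.* Apply Lemma 3.1(1) to the first passage. It shows that the integral is constant on the trace of $W^u$ in the exit section. The flow along $\gamma$ carries this trace to an analytic curve in the entry section of the second passage, transversal to $y=0$. By Lemma 3.1(2), the integral is constant on that section. It is then constant on an open subset of $U$, and hence on $U$. $\square$

A non-zero coefficient and transversality play the roles that a logarithm and irreducibility play in the Galoisian proof of [1].

Let
$$\mathcal N=\Big\{\frac{2}{(j-1)(j+2)}:\ j\ge2\Big\}=\Big\{\frac12,\frac15,\frac19,\dots\Big\}.$$
For the pulley-less Machine, the condition $a(0)\in\mathcal N$ describes the exceptional sequence of [4].

**Lemma 3.4.** *For every $R\ge0$, the upright orbit is transverse. The hanging orbit is transverse if $a(0)\notin\mathcal N$.*

*Proof.* Along a vertical orbit, the variations $(\hat\theta,\hat v)$ are coordinates on the tangent space of the level modulo the flow. In physical time they satisfy
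$$\dot{\hat\theta}=\hat v/r,\qquad\dot{\hat v}=-u\hat v/r-\hat\theta\cos\theta_0 .$$
Hence $X=r\hat\theta$ satisfies $\ddot X=-T(\theta_0)X/r$. With $s=t/t_0$, this is
$$(1-s^2)X_{ss}+\frac{2T(\theta_0)}{a(\theta_0)}X=0.$$
Near the corresponding saddle, a vector tangent to $W^s$ or $W^u$ is a constant multiple of $\partial_z$ modulo the flow. So $\hat\theta$ stays bounded at that end. A tangency therefore gives a solution $X\not\equiv0$ with $X=O(1-s^2)$ on $(-1,1)$.

If $\theta_0=\pi$, then $T(\pi)\le0$. Thus $X^2$ is convex and vanishes at both ends, which is impossible.

If $\theta_0=0$, then $X_s$ is a bounded non-zero solution of Legendre's equation with parameter $2+2/a(0)$. This forces $2+2/a(0)=j(j+1)$ for an integer $j$, that is, $a(0)\in\mathcal N$. $\square$

### 3.2. Statement of the main result

**Theorem 3.5 (Real non-integrability of *SAM*).** *Let $M,m>0$.*

1. *Let $R>0$ and $I_p\ge0$. For every $h\in\mathbb R$, every real-meromorphic first integral on $\mathcal M_h$ is constant.*
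2. *For the pulley-less Machine and every $h>0$, the surface $\mathcal M_h$ carries a non-constant real-meromorphic first integral if and only if $\mu=3$.*

*Consequently, except for the pulley-less Machine with $\mu=3$, every real-meromorphic first integral on the phase space $\{r>0\}$ is functionally dependent on $\mathcal H$.*

The integrals are not assumed to be periodic in $\theta$, and they may behave arbitrarily as $r\to0$. Restriction to real points shows that the theorem excludes complex meromorphic integrals as well. Earlier work excluded complex meromorphic integrals for $I_p>0$ [1], and for the pulley-less Machine with $\mu>1$, $\mu\ne3$ [4, 5]. For the pulley-less Machine with $\mu=1$, [1] excluded rational integrals.

### 3.3. Proof of Theorem 3.5

#### 3.3.1. The Machine with pulleys

If $I_p=0$, then $T(\pi)=0$ and the upright orbit does not meet the hypotheses of Proposition 3.3. We use instead an orbit which first winds around the pulley and then follows the upright orbit closely. This works for all values of the parameters.

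**Lemma 3.6.** *Fix $\mu>0$ and $k\ge1+\mu$. For all small $R>0$, the level $\mathcal H=k/2$ contains a transverse heteroclinic orbit in $\{r>0\}$ ending at a saddle $e^-(\theta_R)$, where $\theta_R\neq\pi$ and $\theta_R\to\pi$ as $R\to0$. The angle $\theta$ is bounded on this orbit, uniformly in $R$.*

*Proof.* Take the charts of Lemma 3.2 at $e^+(\pi)$ and $e^-(\pi)$ for $R=0$, and continue them analytically to small $R$. Let $W_R$ be the union of the branches $v>0$ of the unstable curves of $e^-(\theta)$, for $\theta$ near $\pi-\kappa\pi$.

By (5), $W_0$ coincides with the stable manifold of the saddles near $e^+(\pi)$. Hence $W_R$ meets the entry section at $e^+(\pi)$ in a curve $y=\varphi(z,R)$, where $\varphi$ is analytic and $\varphi(z,0)=0$.

The momentum $p_\theta=rv-kRu$ satisfies
$$p_\theta'=-r^2\sin\theta+Rr(\mu-\cos\theta).$$
Consider $W_R$ up to the entry section, and the stable manifold $y=0$ from that section onwards. On both, $r$ vanishes at the equilibria and vanishes identically for $R=0$. So $r=O(Re^{-|\tau|/2})$ along their orbits.

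At the equilibria $e^\pm$ we have $u=\pm1+O(R)$. Therefore $p_\theta=kR+O(R^2)$ on $W_R$, and $p_\theta=-kR+O(R^2)$ on $y=0$. On the entry section, at $R=0$ and $y=0$, we have $\partial_yp_\theta=v\,\partial_yr>0$. It follows that
$$\varphi(z,R)=\varphi_1(z)R+O(R^2),\qquad\varphi_1>0.$$

By (6), the image of this curve under the Dulac map tends to $z\mapsto(0,z)$ as $R\to0$, uniformly on a complex disc around $\pi$. Hence it converges in $C^1$. For real $z$, the image lies in $x>0$.

Now follow the flow along the upright orbit to the entry section at $e^-(\pi)$. By Lemma 3.4, the limit curve crosses $y=0$ transversally at $z=\pi$. So, for small $R$, the trace of $W_R$ crosses $y=0$ transversally at some $z=\theta_R\to\pi$. This gives a transverse heteroclinic orbit.

If $\theta_R$ were equal to $\pi$, this orbit would be the upright orbit. That is impossible, because the upright orbit meets the exit section at $e^+(\pi)$ in $x=0$. Hence $\theta_R\ne\pi$.

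It remains to check that $r>0$. At the initial saddle, the unstable eigenvector satisfies $(\lambda-u)r=Rv$ with $u<0$, so the orbit starts in $r>0$. On $r=0$ we have $r'=Rv$, so a first return to $r=0$ would require $v\le0$. We follow the orbit in three parts.

- Before the entry section at $e^+(\pi)$, the orbit is close to (5) and $v>0$.
- Between the entry and exit sections, $x>0$. On the surface $r=0$ in this chart, $v$ has the sign of $x$.
- After the exit section, the orbit stays close to a compact arc of the upright orbit. It then follows the branch $x>0$ of a stable curve, on which $r>0$.

So the orbit never returns to $r=0$. $\square$

The zeros of $T$ are isolated, and $T$ does not depend on $R$ when $\mu$ and $k$ are fixed. Hence $T(\theta_R)\neq0$ for small $R$. By Lemma 3.2, the orbit of Lemma 3.6 satisfies the hypotheses of Proposition 3.3. By Lemma 2.1, for any $R>0$ and any $h$, the surface $\mathcal M_h$ contains such an orbit, together with its passages. This proves item 1.

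#### 3.3.2. The pulley-less Machine

Here $k=1+\mu$ and $T=\mu(1+\cos\theta)/k$. By (8), no passage has an identically zero coefficient. There are three cases.

- If $\kappa$ is not an even integer, then $T(\pi+\kappa\pi)>0$. Thus $b(\pi)>0$, and Proposition 3.3 applies to the upright orbit.
- If $\kappa\in\{4,6,\dots\}$, then $a(0)=(\mu-1)/(\mu+1)>1/2$. The hanging orbit is transverse and $b(0)>0$, so Proposition 3.3 applies to it.
- If $\kappa=2$, then $\mu=3$. Tufillaro's integral [3],
$$rv\Big(u\cos\frac\theta2-\frac v2\sin\frac\theta2\Big)+r^2\sin\frac\theta2\cos^2\frac\theta2,$$
is analytic and non-constant on every $\mathcal M_h$.

This proves item 2.

Finally, let $F$ be a real-meromorphic integral on $\{r>0\}$ that is independent of $\mathcal H$. On a dense open set, $F$ is analytic and $dF\wedge d\mathcal H\ne0$. This set meets some $\mathcal M_h$. Since $\mathcal M_h$ is a connected hypersurface, $F$ restricts to a non-constant real-meromorphic integral on it. By items 1 and 2, this happens only for the pulley-less Machine with $\mu=3$. $\square$

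**Remarks 3.7.**

1. Let $R>0$, $\mu>1$ and $a(0)\notin\mathcal N$. Then Proposition 3.3 applies to the hanging orbit of any amplitude. We may take for $U$ the part $r>0$ of an arbitrarily thin neighbourhood of its closure. All motions in $U$ are taut, by (3). The obstruction is thus already present near the ordinary Atwood motion, a solution which [1] had to set aside.

2. In item 1 of the theorem, analytic cannot be replaced by smooth. By Lemma 3.4, the exit coordinate $x$ and the entry coordinate $y$ are local coordinates on a section of the upright orbit. The orbits with small $x<0$ and $y<0$ reach $r=0$ transversally in both directions of time. A bump function on this quadrant therefore extends to a non-constant $C^\infty$ integral on $\mathcal M_h$.

## 4. Chaotic motion of *SAM*

### 4.1. Statement of the result

By a *horseshoe* we mean a compact hyperbolic invariant subset of $\mathcal M_h$ on which the flow is a suspension of the full shift on two symbols. A horseshoe has positive topological entropy, and its periodic orbits grow exponentially in number. Since it is compact in $\{r>0\}$, its orbits stay away from the pulley for all time.

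Let $\mu>1$ and put $a_0=a(0)=(M-m)/M_t$. Let $2N$ be the least even integer greater than $\kappa$.

**Theorem 4.1 (Horseshoes).** *For every compact set $K\subset(0,1]\setminus\mathcal N$ there is a constant $c_K>0$ with the following property. Suppose that*

$$a_0\in K\qquad\text{and}\qquad 2N-\kappa\le c_K\log\kappa .$$

*Then every surface $\mathcal M_h$ contains a horseshoe of taut motions. If $R>0$, it contains infinitely many disjoint ones.*

**Corollary 4.2.** *The conclusion of Theorem 4.1 holds in each of the following cases.*

1. *$M\ge\mu_0m+4I_p/R^2$, where $\mu_0$ is an absolute constant. For the pulley-less Machine, the condition is $\mu\ge\mu_0$.*
2. *$I_p=0$, $R\ge0$, and $\mu$ lies in a small open interval with right endpoint $4n^2-1$, for any integer $n\ge2$.*
3. *$\mu>1$ and $R>0$ are arbitrary, and $I_p/(mR^2)$ lies in one of infinitely many disjoint open intervals depending on $\mu$.*

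*Proof.* For items 1 and 2, take $K=[2/3,1]$. The condition $a_0\in K$ is equivalent to $M\ge5m+4I_p/R^2$. Since $2N-\kappa\le2$, the value $\mu_0=\max(5,e^{4/c_K})$ works in item 1. In item 2, $\kappa$ lies just below $2n$.

For item 3, take $\kappa$ just below $2n$, where $4n^2>1+\mu$ and $(\mu-1)/(4n^2)\notin\mathcal N$. There are infinitely many such $n$. Otherwise $\sqrt{9+32n^2/(\mu-1)}$ would be an integer for all large $n$, whereas its second differences are positive and tend to zero. $\square$

### 4.2. Proof of Theorem 4.1

We first take $R=0$ and $\mathcal H=k/2$, with $k\ge1+\mu$ and $\theta$ modulo $2\pi$. The orbits we construct follow the hanging orbit, make $N$ turns around the pulley in either direction, and follow the hanging orbit again.

Put $\Delta=(2N-\kappa)\pi\in(0,2\pi]$ and $\varepsilon=1/k$. The level and the function $a$ are given by
$$u^2+\varepsilon v^2+2r\,a(\theta)=1,\qquad a(\theta)=a_0+\varepsilon(1-\cos\theta).$$
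System (2) is analytic in $(a_0,\varepsilon)$ on the compact set $\{a_0\in K,\ \varepsilon\ge0,\ a_0+2\varepsilon\le1\}$. The proofs of Lemma 3.2 and of Lemma 3.4 for the hanging orbit remain valid at $\varepsilon=0$.

We cover this set by finitely many compact pieces on which the charts vary continuously. All estimates below are then uniform in the parameters. The symbol $o(\cdot)$ refers to the limit $c_K\to0$.

#### 4.2.1. The turn around the pulley

Set $V=\sqrt{1-2ra}$, and extend the variables of (5) to $r>0$ by
$$u=-V\cos\chi,\qquad v=V\omega,\qquad\omega=\kappa\sin\chi,\qquad\psi=\theta-\kappa\chi,\qquad\ell=rv.$$
Differentiation gives the exact equations
$$\ell'=-r^2\sin\theta,\qquad\psi'=\frac rV\,(a\omega+\cos\chi\sin\theta),\qquad\kappa\chi'=V\omega-\psi'.$$

The *inner region* is $\omega\ge1$. Equivalently, $\chi_0\le\chi\le\pi-\chi_0$, where $\sin\chi_0=1/\kappa$. In this region let $\ell$ be small and complex, and let $|\operatorname{Im}\psi|\le1$.

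The relation $rV=\ell/\omega$ determines $r=O(\ell/\omega)$ and $V=1+O(\ell/\omega)$ holomorphically. Also $a-a_0=O(1/\omega)$, since $\omega\le k$. Hence
$$\frac{d\ell}{d\chi}=O\Big(\frac{\ell^2}{\kappa\sin^2\chi}\Big),\qquad\frac{d\psi}{d\chi}=\frac{a_0\ell}{\sin\chi}+O\Big(\frac{\ell}{\kappa\sin^2\chi}\Big).$$
Over the inner region,
$$\int\frac{d\chi}{\kappa\sin^2\chi}\le2,\qquad L:=\int\frac{d\chi}{\sin\chi}=2\log\big(\kappa+\sqrt{k-1}\,\big)\ge2\log\kappa.$$
So, as long as $|\operatorname{Im}\psi|\le1$, the map across this region is holomorphic and satisfies
$$\ell_1=\ell_0+O(\ell_0^2),\qquad\psi_1=\psi_0+a_0L\ell_0+O(|\ell_0|+L|\ell_0|^2).\tag{9}$$

We use $(\ell,\psi)$ as coordinates on the first boundary section of the inner region. On the second we use $(\ell,\tilde z)$, where $\tilde z=\psi-\Delta$. By (5), the points with $\ell=0$ come from $e^-(\psi)$ and tend to $e^+(\tilde z+2\pi N)$. These sections and coordinates are analytic in $\varepsilon$ up to $\varepsilon=0$, because $\kappa\chi_0=\arcsin(\sqrt\varepsilon)/\sqrt\varepsilon$.

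The map from the entry section at $e^-(0)$ to the inner region is logarithmic. So is the map from the inner region to the exit section at $e^+(0)$. After multiplying $y$ by a positive function of $z$, they take the form

$$\ell_0=y+O(y^2\log y),\qquad\psi_0=z+b_1(z)\,y\log(1/y)+O(y),\tag{10}$$

$$x=O(\ell_1),\qquad z^+=\tilde z+b_2(\tilde z)\,\ell_1\log(1/\ell_1)+O(\ell_1).\tag{11}$$

Since $T(0)=1+a_0>0$, the numbers $b_1(0)$ and $b_2(0)$ are positive. Let $\beta$ be their sum.

#### 4.2.2. Matching the angle

Define $y_*\in(0,1/e)$ by
$$y_*\big(a_0L+\beta\log(1/y_*)\big)=\Delta.\tag{12}$$
The left side is increasing on this interval. For small $c_K$ there is a unique root, and
$$y_*\le\frac{\Delta}{a_0L}\le\frac{\pi c_K}{2a_0}.$$
Thus $y_*=o(1)$. Equation (12) then gives
$$y_*=o(\Delta),\qquad Ly_*=O(\Delta),\qquad y_*\log(1/y_*)=o(1).$$

Fix a small $\rho>0$, independent of $c_K$. Consider the complex points
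$$y=y_*(1+\eta),\qquad z=\Delta\zeta,\qquad|\eta|,|\zeta|<\rho.$$
By (10), $\ell_0=y(1+o(1))$ and
$$\psi_0=\Delta\zeta+b_1(0)\,y\log(1/y_*)+o(\Delta).$$
Throughout the inner region, $|\operatorname{Im}\psi|\le4\pi\rho+o(1)<1$, so (9) applies. Together with (12), it gives $\ell_1=y(1+o(1))$ and
$$\tilde z=\Delta(\zeta+\eta)-b_2(0)\,y\log(1/y_*)+o(\Delta).$$
In particular, $\tilde z=O(\Delta)$ and $|\tilde z|\le4\pi\rho+o(1)$, so (11) applies. The complete passage is therefore holomorphic in $(\eta,\zeta)$, and
$$x=O(y_*),\qquad z^+=\Delta\,\big(\eta+\zeta+o(1)\big).\tag{13}$$

#### 4.2.3. Symbolic dynamics

Transport the entry and exit coordinates by the flow to two sections $r=\mathrm{const}$ of the hanging orbit. The symmetry $S:(\theta,v)\mapsto(-\theta,-v)$ preserves these sections and the system.

Let $\mathcal B_+$ be the real box $|\eta|,|\zeta|<\rho$ in the entry section, and let $\mathcal B_-=S\mathcal B_+$. The two boxes lie on opposite sides of $W^s$, so they are disjoint. Orbits from $\mathcal B_\pm$ advance in angle by about $\pm2\pi N$. For the passage from $\mathcal B_-$ we use the mirror images of all the coordinates, so that (13) holds for it too.

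Let $G$ be the regular map along the hanging orbit, from the exit section to the entry section. According to the signs of two consecutive passages, it is represented in these coordinates by $G$ or by $S\circ G$.

By Lemma 3.4, each of these maps $(x,z^+)\mapsto(\bar y,\bar z)$ has $\partial\bar y/\partial z^+\ne0$ at the origin. So each can be written near the origin as
$$z^+=f_1(x,\bar y),\qquad\bar z=f_2(x,\bar y),$$
with $f_1$ and $f_2$ analytic and vanishing at $0$. For $x,\bar y=O(y_*)$, both functions are $o(\Delta)$.

Put $\xi=\eta+\zeta$ and fix a sequence $\sigma\in\{+,-\}^{\mathbb Z}$. By (13), the points $(\xi_n,\zeta_n)\in\mathcal B_{\sigma_n}$ are the successive returns of an orbit if
$$\xi_n=E_1(\xi_n,\zeta_n,\xi_{n+1},\zeta_{n+1}),\qquad\zeta_{n+1}=E_2(\xi_n,\zeta_n,\xi_{n+1},\zeta_{n+1})\tag{14}$$
for all $n$. The functions $E_1$ and $E_2$ depend on $\sigma_n\sigma_{n+1}$. They are real for real arguments, and they are holomorphic and $o(1)$ on the polydisc of radius $\rho/2$. By Cauchy's estimates, their derivatives are $o(1)$ on the polydisc of radius $\rho/4$.

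For small $c_K$, the right sides of (14) therefore define a contraction, with constant at most $1/2$, on real sequences bounded by $\rho/4$. There is exactly one such solution for each $\sigma$.

If two symbol sequences agree for $|n|\le n_0$, their solutions differ by $O(2^{-n_0})$ at $n=0$. So the point with index $0$ depends continuously on $\sigma$. It also determines $\sigma$, because the boxes are disjoint. We obtain a compact invariant set on which the return map is conjugate to the full shift.

Differentiating (14), we get for small $c_K$
$$|d\xi_n|+|d\zeta_{n+1}|\le\tfrac14\big(|d\zeta_n|+|d\xi_{n+1}|\big).$$
Thus the cone $|d\zeta|\le|d\xi|$ is mapped strictly into itself, and $|d\xi|$ grows there by a factor of at least 3. The same holds backwards in time with $\xi$ and $\zeta$ exchanged. By the cone criterion [16, §6.4], the set is hyperbolic.

These motions are taut. In the inner region, $v^2/r=V^3\omega^3/\ell$ is large, so $\mathcal T>0$ by (3). Elsewhere the orbit is close to the hanging orbit, or to an end of (5) on which $\omega\le1$. There the distance from $\theta$ to $2\pi\mathbb Z$ is at most $\kappa\chi_0$ plus a small error. Since $\kappa\chi_0\le\pi\sqrt2/4<\pi/2$, we have $\cos\theta>0$, and again $\mathcal T>0$.

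#### 4.2.4. Return to the Machine with pulleys

Keep only the sequences made of the blocks $(+,-)$ and $(-,+)$, and lift the orbits to $\theta\in\mathbb R$. After each block, the angle returns to the same sheet. The lift is therefore compact, and it is a horseshoe whose two symbols are the blocks. By scaling, this proves the theorem for $R=0$.

A compact hyperbolic set of a flow persists, up to orbit equivalence, under $C^1$-small perturbations [16, §18.2]. Near our horseshoe, the regular level $\mathcal H=k/2$ and its vector field depend analytically on $R$, with $\mu$ and $k$ fixed. So the horseshoe persists for small $R>0$, and its motions remain taut.

By Lemma 2.1, for any $R>0$ and any $h$, the surface $\mathcal M_h$ contains a copy of it near $\theta=2\pi j$ for every large $j$. These copies have uniformly bounded width in $\theta$, so infinitely many of them are disjoint. $\square$

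## 5. Conclusion and perspectives

The integrability of *SAM* is now decided in the real-analytic and real-meromorphic classes. The only integrable Machine has no pulleys and $\mu=3$. Any positive radius destroys the second integral, even if the pulleys have no inertia. The proof uses neither differential Galois theory nor higher variational equations. In addition, for any given bob and pulleys, every sufficiently heavy counterweight produces chaotic taut motions at every energy.

Theorem 4.1 does not cover all the parameters with $\mu>1$. The constants $c_K$ and $\mu_0$ are not explicit, so we make no claim of chaos for the masses used in the experiments of [1]. For $R>0$, our horseshoes also require a thread that is long compared with $R$, which the model allows. It remains open whether horseshoes exist for all $\mu>1$ and $R>0$, in particular near Tufillaro's integrable case.
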